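\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\noindent\textbf{Proof: }\ignorespaces}
  {\hspace*{\fill}$\Box$\medskip}
\def\A{{\mathcal{A}}}
\def\OPT{{\mathrm{OPT}}}
\def\E{{\mathbb{E}}}

\title{Amplifying Binary Search Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a general method for removing additive error, lookahead and advice
from Binary Search Tree (BST) algorithms. A balanced tree serves $m$ accesses
to $n$ keys at cost $O(m\log n)$. We prove that if any online BST algorithm
has cost $O(\OPT)+o(m\log n)$, then there is a dynamically optimal one. The
conclusion also holds, for a randomized algorithm, if the given algorithm
receives $o(\log n)$ bits of advice per access. We further show that seeing
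the next $w$ accesses is worth exactly a factor $w$ in the number of keys:
the best competitive ratio is, up to constant factors, the best online ratio
on $n/w$ keys. In particular it is $O(\log\log(n/w))$, and a constant ratio
with lookahead $o(n)$ implies dynamic optimality. We do not settle whether a
dynamically optimal BST exists.
\end{abstract}

\section{Introduction}

Four decades after Sleator and Tarjan \cite{splay} raised the question, it is
not known whether an online Binary Search Tree can stay within a constant
factor of the best offline tree on every access sequence.

A natural way to approach such a problem is to make it easier first. One may
tolerate a small additive cost per access, let the algorithm see or reorder
some of the upcoming accesses, or supply it with a few bits of information
about the future. Each of these concessions makes the problem trivial when it
is generous enough: an additive $O(\log n)$ per access, a lookahead of $n$
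accesses, or $O(\log n)$ bits per access will do.

This article shows that there is nothing in between. If any of these three
trivial bounds can be improved by an unbounded factor, however slowly growing,
then the concession can be withdrawn altogether, with randomization taking the
place of advice.

\paragraph{The BST Model.}
The tree stores the keys $1,\ldots,n$. To serve an access, an algorithm walks
from the root to the requested key, and pays one unit for each pointer move
and each rotation. The computation that selects these operations is free. The
usual variants of this model are equivalent up to constant factors
\cite{wilber}, and we work with the geometric one of Demaine et al.\
\cite{geometry}.

A \emph{schedule} is a sequence $R_1,R_2,\ldots$ of sets of keys, called
\emph{rows}. Its \emph{points} are the pairs $(a,t)$ with $a\in R_t$, and its
\emph{cost} is the number of points. A \emph{staircase} is a sequence of points
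in which consecutive points share a key or a row, and along which the keys and
the row numbers are both monotone. The schedule is \emph{valid} if every two
points are joined by a staircase. By induction on the number of points in a
rectangle, this is the same as being arborally satisfied in the sense of
\cite{geometry}. It is proved there that the sets of nodes touched by a BST
form a valid schedule. Conversely, a valid schedule presented row by row can
be executed online by a BST, at the price of a constant factor and an additive
$O(n)$. We therefore identify BST algorithms with algorithms that output valid
schedules.

For an access sequence $X=\langle x_1,\ldots,x_m\rangle$, let $\OPT(X)$ be the
least cost of a valid schedule with $x_t\in R_t$ for all $t$. Note that
$\OPT(X)\ge m$. An algorithm with \emph{delay} $w$ runs for $m+w$ steps. In
step $t$ it reads $x_t$ (if $t\le m$) and then outputs $R_t$, and it must
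ensure that
\[
x_t\in R_t\cup\cdots\cup R_{t+w}\qquad\text{for all }t\le m.
\]
Thus it may reorder pending accesses and serve several at once. It has
\emph{lookahead} $w$ if it always puts $x_t$ in $R_{t+w}$, and it is
\emph{online} if $w=0$. It uses $b$ \emph{bits of advice per access} if it is
first handed a string of at most $bm+\gamma$ bits by an oracle that knows $X$.
It is an \emph{$(\alpha,\beta)$-algorithm} if its cost on every $X$ is at most
\[
\alpha\cdot\OPT(X)+\beta m+\gamma .
\]
In both places $\gamma$ may be any quantity that does not depend on $X$. For a
randomized algorithm we take the expected cost on each fixed $X$.

Let $\rho(n)$ be the infimum of all $\alpha$ for which there is a
deterministic online $(\alpha,0)$-algorithm on $n$ keys without advice. Let
$\tilde\rho(n)$ be the same infimum over randomized algorithms. A deterministic
(or randomized) \emph{dynamically optimal} BST exists precisely when $\rho$
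(or $\tilde\rho$) is bounded.

\paragraph{Prior works}
Tango trees \cite{tango} show that $\rho(n)=O(\log\log n)$. The two classical
candidates for dynamic optimality have recently reached this bound or come
close to it. Chmel et al.\ \cite{chmel} proved that Splay trees are
$O(\log\log n\,(\log\log\log n)^2)$-competitive. Greedy was shown to be
$2^{O(\sqrt{\log\log n})}$-competitive by Guo et al.\ \cite{guo}, and then
$O(\log\log n)$-competitive by Lewenstein \cite{lewenstein}. Neither of
Wilber's lower bounds \cite{wilber} can give a better ratio
\cite{lecomte,pinning,funnel}.

Several relaxations have been studied. Blum, Chawla and Kalai \cite{bck}
obtained a constant ratio when the online algorithm rotates for free. Bounds
with a small additive term have served as intermediate goals: skip-splay trees
\cite{skipsplay} attain the unified bound up to an additive $O(\log\log n)$ per
access, and the exact bound was attained only recently \cite{unified}.

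Another line of work shows that a dynamically optimal algorithm, if there is
one, may be assumed to have further properties. Bose, Collette, Fagerberg and
Langerman \cite{deamortizing} transform any online BST algorithm into one that
has the same cost up to a constant factor and spends $O(\log n)$ on each access
in the worst case. Iacono \cite{iacono} describes an algorithm that is
dynamically optimal if any is. Levy and Tarjan \cite{levy} show that an
additive term depending only on the initial tree is immaterial for Splay
trees. Mikkelsen \cite{mikkelsen} proves, for a class of problems that includes
BSTs, that $o(m)$ bits of advice \emph{in total} are no better than
randomization.

Our main tool is the composition of access sequences. Inequalities relating
$\OPT$ of a composed sequence to $\OPT$ of its parts were given by Chalermsook
et al.\ \cite{patterns} and by Chalermsook, Chuzhoy and Saranurak
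\cite{pinning}. Lemmas~\ref{lem:stack} and~\ref{lem:slice} below are versions
of these that keep track of when each row is known. The closest work is that of
Jiang, Lecomte, Weinstein and Yingchareonthawornchai \cite{amplification}. They
compose sequences repeatedly to amplify gaps between Wilber's bounds, and
deduce limits on algorithms that are analyzed against the alternation bound. We
borrow the idea of repeated composition from them. We apply it to adversary
strategies rather than to fixed sequences, and so obtain statements about all
algorithms, measured against $\OPT$ itself.

\paragraph{Our results}
We first show that additive error can be removed:
\begin{itemize}
\item If, for infinitely many $n$, some deterministic online algorithm has cost
$O(\OPT(X))+o(m\log n)$, then there is a deterministic dynamically optimal BST
for all $n$. It also suffices to be $O(1)$-competitive on those sequences with
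$\OPT(X)\ge m\,g(n)$, for any one function $g(n)=o(\log n)$.
\end{itemize}
Next, we determine the value of lookahead and delay:
\begin{itemize}
\item The best competitive ratio with lookahead $w$, or with delay $w$, is
$\Theta(\rho(\lfloor n/(w+1)\rfloor))$. Hence lookahead $w$ gives ratio
$O(\log\log(n/w))$, and a constant ratio with any delay $o(n)$ implies dynamic
optimality.
\end{itemize}
Both facts are instances of one trade-off between $\alpha$, $\beta$ and $w$,
which is tight up to constant factors (Corollary~\ref{cor:tradeoff}). Finally,
we allow advice as well:
\begin{itemize}
\item Suppose that an algorithm with delay $w=o(n)$ has cost $O(\OPT(X))$ plus
$o(\log(n/w))$ per access, and uses $o(\log(n/w))$ bits of advice per access.
Then there is a randomized dynamically optimal BST that uses no delay and no
advice. With $O(\log(n/w))$ in place of either $o(\log(n/w))$, such an
algorithm does exist.
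\end{itemize}
The amount of advice removed here grows with $n$ \emph{per access}, where
\cite{mikkelsen} removes an amount that is vanishing per access. By
\cite{deamortizing}, the online algorithms in these conclusions can be assumed
to serve every access in $O(\log n)$ worst case cost.

These results are reductions. They do not prove that $\rho$ is bounded, and
they do not improve the ratio for $w=0$ without additive error or advice.

\paragraph{Structure of paper}
Section~\ref{sec:cakes} shows how to assemble many small BST instances into a
large one, and how to take it apart again. Section~\ref{sec:simulation} uses
this to build algorithms with lookahead from online ones.
Section~\ref{sec:amplification} goes in the opposite direction and proves our
main theorems.

\section{Layer Cakes}\label{sec:cakes}

We begin with three properties of schedules. A row is \emph{full} if it
contains all keys.

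\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item[(a)] A valid schedule remains valid when it is restricted to an interval
of keys or of rows, and when consecutive keys or consecutive rows are merged.
\item[(b)] The concatenation of two valid schedules is valid if the first row
of the second is replaced by a full row.
\item[(c)] In a valid schedule, two nonempty rows with only empty rows between
them have a key in common.
\end{enumerate}
\end{lemma}
\begin{proof}
A staircase stays in the rectangle spanned by its ends, and its image under a
monotone map is a staircase. This gives (a). For (b), two points strictly on
the same side of the full row are joined within their own schedule. Any other
two are joined by moving to the full row, along it, and away from it. For (c),
a staircase between the two rows contains a step from one to the other, and
that step keeps its key.
\end{proof}

By (a) and (b), sequences $Y_1,\ldots,Y_p$ on $k$ keys satisfy
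\begin{equation}\label{eq:concat}
\sum_i\OPT(Y_i)\;\le\;\OPT(Y_1\cdots Y_p)\;\le\;\sum_i\bigl(\OPT(Y_i)+k\bigr).
\end{equation}
Surplus keys can be merged into the last one. So an algorithm on $n$ keys
yields one on fewer keys with the same guarantees, and $\rho$ is nondecreasing.

A \emph{cake} is an ordered rooted tree whose leaves are the keys, in order.
Let $K_v$ be the set of keys below node $v$. Each internal node $v$ defines a
small BST instance whose keys are the children of $v$. Its access sequence
$X_v$ lists, for each access of $X$ that falls in $K_v$, the child of $v$
containing it.

\paragraph{Stacking.}
Suppose that every internal node $v$ has a valid schedule for $X_v$, with one
row per access. We form row $t$ of a schedule for $X$ as follows. Call a node
$c$ \emph{active} at time $t$ if its parent $v$ is an ancestor of $x_t$, and
$c$ belongs to the row that $v$ uses for this access. Row $t$ consists of
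$\min K_c$ and $\max K_c$ for all active nodes $c$.

\begin{lemma}\label{lem:stack}
The stacked schedule is valid, its row $t$ contains $x_t$, and its cost is at
most twice the total cost of the schedules at the nodes.
\end{lemma}
\begin{proof}
Only validity needs an argument. Observe that when a node is active, so are all
its ancestors other than the root. Let $(a,s)$ and $(b,t)$ be points
contributed by nodes $c$ and $d$.

If $c$ equals $d$ or is an ancestor of $d$, then $c$ is active at time $t$, and
$(a,s),(a,t),(b,t)$ is a staircase. The case where $d$ is an ancestor of $c$ is
symmetric.

Otherwise, let $v$ be the lowest common ancestor of $c$ and $d$, and let $c'$
and $d'$ be its children above them, say with $c'$ to the left of $d'$. Then
$c'$ is active at time $s$ and $d'$ at time $t$, so the schedule of $v$ has a
staircase between these two occurrences. Replace $c'$ in it by $\max K_{c'}$,
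and every other child $e$ by $\min K_e$. This gives a staircase in the stacked
schedule from $(\max K_{c'},s)$ to $(\min K_{d'},t)$. Since $a\le\max K_{c'}$
and $\min K_{d'}\le b$, it extends to one from $(a,s)$ to $(b,t)$.
\end{proof}

\paragraph{Slicing.}
Conversely, let $R_1,\ldots,R_{m+w}$ be a valid schedule that serves $X$ with
delay $w$. Call an internal node $v$ \emph{slow} if the times $t_1<t_2<\cdots$
of the accesses in $K_v$ are at least $w+1$ apart. When $w=0$, every internal
node is slow. Let $R_s^v$ be the set of children $c$ of $v$ such that $R_s$
meets $K_c$. The $i^{th}$ \emph{reply} of a slow node $v$ is
\[
\bigcup_{t_{i-1}+w\,<\,s\,\le\, t_i+w} R_s^v,\qquad\text{where }t_0=-w .
\]
Note that it is determined by the end of step $t_i+w$, and hence before the
next access in $K_v$ is read.

\begin{lemma}\label{lem:slice}
The replies of a slow node $v$ form a valid schedule for $X_v$ whose $i^{th}$
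row contains the $i^{th}$ access. For any set $V$ of slow nodes, the total
cost of their replies is at most $\sum_s|R_s|+\sum_{v\in V}|X_v|$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:basic}(a), the rows $R_s^v$ form a valid schedule, and so do
the replies. The access at time $t_i$ is served in a row $s$ with
$t_{i-1}+w<t_i\le s\le t_i+w$, so it belongs to the $i^{th}$ reply.

By Lemma~\ref{lem:basic}(c), each nonempty set $R_s^v$ in a reply, except the
first, shares an element with the previous one. So the reply has size at most
$1+\sum(|R_s^v|-1)$, where the sum is over these nonempty sets.

Now fix a nonempty row $R_s$, and consider the subtree of the cake formed by
the keys of $R_s$ and their ancestors. It has $|R_s|$ leaves, and its internal
node $v$ has $|R_s^v|$ children. Therefore $\sum_v(|R_s^v|-1)=|R_s|-1$, where
the sum is over the internal nodes of this subtree. Summing over all rows gives
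the bound.
\end{proof}

\paragraph{Filling.}
It remains to say what goes into each node: either a good algorithm or a good
adversary. Both come from the following game on $k$ keys, with a parameter
$r>0$. In each round an adversary names a key, and a player replies with a row
that contains it and keeps the schedule valid. A full row is always a legal
reply. The adversary wins as soon as the cost exceeds $r(\OPT(Y)+k)$, where
$Y$ is the sequence named so far.

\begin{lemma}\label{lem:game}
If $r>\rho(k)$, there is a deterministic online algorithm with cost at most
$r(\OPT(Y)+k)$ on every $Y$. If $r<\rho(k)$, there is a number $L$ such that
the adversary can force a win within $L$ rounds.
\end{lemma}
\begin{proof}
Call a position \emph{safe} if there is no $L$ for which the adversary can
force a win within $L$ further rounds. In a safe position, every request has a
reply that leads to a safe position. Indeed, there are finitely many replies,
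so otherwise one value of $L$ would work for all of them. Hence, if the initial
position is safe, the player can avoid losing forever. This is an algorithm as
in the first claim, and it shows $\rho(k)\le r$.

If the initial position is not safe, the adversary can play its winning
strategy over and over against any online algorithm, restarting after each win.
By Lemma~\ref{lem:basic}(a), the replies within each such \emph{phase} $Y_i$
are legal in the game. The algorithm thus pays more than
$r\sum_i(\OPT(Y_i)+k)$, which by \eqref{eq:concat} is at least
$r\cdot\OPT(Y_1\cdots Y_p)$. Since $p$ is arbitrary, $\rho(k)\ge r$. The two
claims follow.
\end{proof}

\begin{lemma}\label{lem:yao}
If $0<r<\tilde\rho(k)$, there are a number $L$ and a distribution $D$ on
sequences $Y$ of length $L$ such that every deterministic online algorithm has
expected cost at least $r\cdot\E[\OPT(Y)+k]$.
\end{lemma}
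\begin{proof}
Suppose not. For fixed $L$ there are finitely many sequences and finitely many
deterministic algorithms. By the minimax theorem, there is then for every $L$ a
randomized online algorithm with expected cost at most $r(\OPT(Y)+k)$ on each
$Y$ of length $L$. Restart it every $L$ accesses, making the first row of each
block full. Since $\OPT(Y)\ge L$, the left inequality of \eqref{eq:concat}
gives $\tilde\rho(k)\le r+(r+1)k/L$. For large $L$ this is a contradiction.
\end{proof}

\section{Simulation}\label{sec:simulation}

We now turn online algorithms on few keys into an algorithm with lookahead $w$
on many keys. Let $k\ge2$, $j\ge1$ and $n\le(w+1)k^j$. Cut the keys into
$q=\min(w+1,n)$ nonempty intervals of at most $k^j$ keys each. On each interval
build a tree of height at most $j$ whose internal nodes have between $2$ and
$k$ children, and join these $q$ trees under a common root. The resulting cake
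has at most $2n$ edges.

Each internal node $v$ other than the root, with $k_v$ children, runs the
algorithm of Lemma~\ref{lem:game} with $r=2\rho(k)>\rho(k_v)$. It pays at most
$2\rho(k)(\OPT(X_v)+k_v)$.

The root uses the lookahead. It divides time into blocks of $w+1$ accesses.
When the first access of a block must be served, the whole block is known. The
root follows an optimal schedule for that block, with the first row made full.
By \eqref{eq:concat}, it pays at most
\[
\OPT(X_{\rm root})+q\lceil m/(w+1)\rceil\;\le\;\OPT(X_{\rm root})+m+n .
\]

We output the stacked schedule of Lemma~\ref{lem:stack}. Every access has at
most $j+1$ internal ancestors. So Lemma~\ref{lem:slice}, applied with no delay
to an optimal schedule for $X$, gives
$\sum_v\OPT(X_v)\le\OPT(X)+(j+1)m$. Adding up the costs, we obtain:

\begin{theorem}\label{thm:upper}
If $k\ge2$, $j\ge1$ and $n\le(w+1)k^j$, there is a deterministic algorithm on
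$n$ keys with lookahead $w$ whose cost is $O(\rho(k))\cdot(\OPT(X)+jm+n)$.
\end{theorem}

Write $u=\lfloor n/(w+1)\rfloor$ and assume $u\ge2$. Taking $k=2$ gives an
$(O(1),O(\log u))$-algorithm with lookahead $w$.

Advice can replace this additive term. Take a cake of height two whose $q$
lower nodes have at most $u+1$ keys each. Optimal BST executions for the lower
nodes consist of $O(m\log u+n)$ operations in total, and each operation is
described by $O(1)$ bits. If the oracle supplies them, the same calculation
gives an $(O(1),0)$-algorithm with lookahead $w$ and $O(\log u)$ bits of advice
per access.

\section{Amplification}\label{sec:amplification}

We can now prove the converse. The idea is to place an independent adversary at
every node of a deep cake. The costs that they force add up over the layers,
while the additive error is granted only once per access. One more layer on top
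keeps each adversary hidden from the lookahead.

Throughout this section $k\ge2$, $j\ge1$, $q=w+1$ and $n\ge qk^j$. After
merging surplus keys we may assume $n=qk^j$. The root of our cake has $q$
children, each the root of a complete $k$-ary tree of height $j$. Let $V$ be
the set of internal nodes other than the root.

The access $x_t$ is generated by a descent. The root selects its children in
the cyclic order $1,2,\ldots,q,1,2,\ldots$, and each node of $V$ that is reached
selects a child by a rule given below. Every node of $V$ is then slow, and
$\sum_{v\in V}|X_v|=jm$.

The sequence at the root is cheap. Serve child $1$ by a full row, and child
$i>1$ by the row $\{i-1,i\}$. Two points within one cycle are joined through
the keys that consecutive rows share, and any other two through a full row. The
cost is at most $3m+q$. Writing $S=\sum_{v\in V}\OPT(X_v)$,
Lemma~\ref{lem:stack} gives
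\begin{equation}\label{eq:opt}
\OPT(X)\le 2S+6m+2q .
\end{equation}
In the proofs below $m$ tends to infinity and all other parameters are fixed.
The notations $O(1)$ and $o(m)$ refer to this limit.

\begin{theorem}\label{thm:det}
If there is a deterministic $(\alpha,\beta)$-algorithm $\A$ with delay $w$ and
no advice on $n\ge(w+1)k^j$ keys, then
\[
\rho(k)\le 8\alpha+\beta/j+1 .
\]
\end{theorem}
\begin{proof}
Let $0<r<\rho(k)$, and take $L$ and the adversary strategy from
Lemma~\ref{lem:game}. Every node $v\in V$ selects its children by this
strategy, restarting it after each win. Its opponent's moves are the replies of
$v$, sliced from the schedule that $\A$ is producing. This is well defined:
since $v$ is slow, its previous reply is determined before it must select
again. By Lemmas~\ref{lem:slice} and~\ref{lem:basic}(a), the replies are legal
moves.

The sequence $X_v$ consists of completed phases $Y_1,\ldots,Y_p$, followed by
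fewer than $L$ further accesses. These last accesses can be served by full
rows, so by \eqref{eq:concat} we have
$\OPT(X_v)\le\sum_i(\OPT(Y_i)+k)+kL$. The replies of $v$ therefore cost at
least $r(\OPT(X_v)-kL)$.

Sum this over $V$. By Lemma~\ref{lem:slice}, and since $S\ge jm$, the cost of
$\A$ is at least
\[
rS-jm-O(1)\;\ge\;(r-1)S-O(1).
\]
On the other hand, \eqref{eq:opt} and $m\le S/j$ show that the cost of $\A$ is
at most
\[
\alpha(8S+2q)+\beta m+\gamma\;\le\;(8\alpha+\beta/j)S+O(1).
\]
As $S$ tends to infinity with $m$, we get $r\le8\alpha+\beta/j+1$. This holds
for every $r<\rho(k)$.
\end{proof}

Together with Theorem~\ref{thm:upper}, this determines the whole trade-off.

\begin{corollary}\label{cor:tradeoff}
Let $u=\lfloor n/(w+1)\rfloor$ and $j\ge1$, and suppose that
$k=\lfloor u^{1/j}\rfloor$ is at least $2$. Every deterministic
$(\alpha,\beta)$-algorithm with delay $w$ has $8\alpha+\beta/j\ge\rho(k)-1$,
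and there is one with lookahead $w$ and $\alpha+\beta/j=O(\rho(k))$. In
particular, the best competitive ratio with lookahead $w$, or with delay $w$,
is $\Theta(\rho(u))$.
\end{corollary}
\begin{proof}
The lower bound is Theorem~\ref{thm:det}. For the upper bound, apply
Theorem~\ref{thm:upper} with $2j$ layers, as $u+1\le(k+1)^j\le k^{2j}$.

For the last claim take $j=1$, and absorb the additive term using
$m\le\OPT(X)$. The lower bound $(\rho(u)-1)/8$ is $\Omega(\rho(u))$ unless
$\rho(u)<2$. In that case it suffices that the ratio is at least $1/3$. To see
this, scan $w+1$ keys cyclically. No point can serve two accesses, so any
algorithm with delay $w$ pays at least $m$, while $\OPT\le3m+w+1$.
\end{proof}

Advice cannot be handled by adaptive adversaries, because the oracle sees the
whole sequence in advance. We use random sequences instead. We show that the
probability of doing well on them is so small that no advice string is likely
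to succeed. Turning a hard distribution into an advice lower bound by
repetition follows \cite{mikkelsen}. Here the repetitions run in parallel
through the layers, which is what lets the advice per access grow with $j$.

\begin{theorem}\label{thm:advice}
For every $k\ge2$ there is a $\delta_k>0$ with the following property. If there
is a possibly randomized $(\alpha,\beta)$-algorithm $\A$ on $n\ge(w+1)k^j$
keys, with delay $w$ and $b\le\delta_k\,j$ bits of advice per access, then
\[
\tilde\rho(k)\le 8\alpha+\beta/j+3 .
\]
\end{theorem}
\begin{proof}
Let $r=\tilde\rho(k)-1$, which we may assume to be positive. Take $L$ and $D$
from Lemma~\ref{lem:yao}, and set
\[
\delta_k=\frac1{2k^2L^2},\qquad \nu=\E_{Y\sim D}[\OPT(Y)+k],\qquad
Z=\frac{jm\nu}{L}.
\]
Since $\nu\ge L$, we have $Z\ge jm$. Each node of $V$ selects its children
according to its own infinite concatenation of independent samples from $D$,
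which we again call phases. The resulting random sequence $X$ does not depend
on $\A$. The number $P$ of phases that get started satisfies
$jm/L\le P\le jm/L+|V|$.

\emph{The optimum.} Whether a given phase of $v$ is started depends only on the
choices of the proper ancestors of $v$, and not on the content of that phase.
Hence \eqref{eq:concat} gives $\E[S]\le\nu\,\E[P]\le Z+O(1)$. By
\eqref{eq:opt}, the expected cost of $\A$ is at most
\begin{equation}\label{eq:up}
(8\alpha+\beta/j)Z+O(1).
\end{equation}

\emph{A fixed advice string.} Fix the random bits of $\A$ and an advice string,
so that $\A$ becomes deterministic. The string may be wrong for $X$. If $\A$ is
ever about to break validity or to miss a deadline, we let it output full rows
from then on. This does not affect its run on the correct string.

Let $h$ be a history of requests and replies within one phase. Let $U(h)$ be
the least expected cost at which an online player can finish the phase from
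$h$, when the requests follow $D$. Let $U(h,x)$ be the same quantity once the
next request $x$ is known. All these values lie in $[0,kL]$. They vanish at the
end of a phase, and $U(\emptyset)\ge r\nu$ by Lemma~\ref{lem:yao}. Moreover,
$U(h)$ is the conditional expectation of $U(h,x)$, and
$U(h,x)\le|R|+U(h,x,R)$ for every legal reply $R$.

Whenever a node of $V$ with current history $h$ selects a child $x$, put
$\xi=U(h)-U(h,x)$. Let $\Xi$ be the sum of these $jm$ variables. The node is
slow, so $h$ is determined by the selections made earlier. The variables $\xi$,
in the order of selection, are therefore martingale differences, and they are
bounded by $kL$. By Azuma's inequality \cite{azuma},
\begin{equation}\label{eq:azuma}
\Pr[\Xi\ge jm]\le\exp\Bigl(-\frac{jm}{2k^2L^2}\Bigr)=e^{-\delta_k jm}.
\end{equation}
The reply to $x$ costs at least $U(h)-U(h,x,R)-\xi$, and these bounds telescope
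within a phase. Each node has at most one unfinished phase. Hence all the
replies together cost at least
\[
P\,r\nu-kL|V|-\Xi\;\ge\; rZ-\Xi-O(1).
\]
By Lemma~\ref{lem:slice}, $\A$ pays at least $rZ-\Xi-jm-O(1)$.

\emph{All advice strings.} There are at most $2^{bm+\gamma+1}$ advice strings,
and $b\le\delta_kj$. By \eqref{eq:azuma}, the probability that $\Xi\ge jm$ for
any of them is at most $2^{\gamma+1}(2/e)^{\delta_kjm}$, which tends to $0$.
Also $\Xi\le jm\,kL$ always. So for the string that the oracle actually
chooses, $\E[\Xi]\le jm+o(m)$. This bound is uniform in the random bits of
$\A$. The expected cost of $\A$ is thus at least
\[
rZ-2jm-o(m)\;\ge\;(r-2)Z-o(m).
\]
Comparing with \eqref{eq:up} gives $r\le8\alpha+\beta/j+2$.
\end{proof}

We can now state the main result.

\begin{theorem}\label{thm:main}
Let $\alpha$ be a constant. Suppose that, for infinitely many $n$, there is an
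$(\alpha,\beta(n))$-algorithm on $n$ keys with delay $w(n)$ and $b(n)$ bits of
advice per access. Suppose that $u=n/(w(n)+1)$ tends to infinity, and that
$\beta(n)$ and $b(n)$ are $o(\log u)$. Then $\tilde\rho(k)\le8\alpha+3$ for
every $k$.

If the algorithms are deterministic and use no advice, then
$\rho(k)\le8\alpha+1$ for every $k$. In that case there is, for every $k$, a
deterministic online BST on $k$ keys that has cost $O(\OPT(X)+k)$ on every $X$
and serves each access in $O(\log k)$ worst case cost.
\end{theorem}
\begin{proof}
Fix $k\ge2$ and let $j=\lfloor\log_k u\rfloor$. As $n$ grows, both $\beta(n)/j$
and $b(n)/j$ tend to $0$. Theorems~\ref{thm:advice} and~\ref{thm:det} then give
the two bounds. Lemma~\ref{lem:game} provides an online algorithm with cost at
most $(8\alpha+2)(\OPT(X)+k)$, and the transformation of \cite{deamortizing}
adds the worst case guarantee.
\end{proof}

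The remarks after Theorem~\ref{thm:upper} show that neither $o(\log u)$ can be
relaxed to $O(\log u)$ without making the hypothesis true unconditionally.

A balanced tree is $O(1)$-competitive on all sequences with
$\OPT(X)=\Omega(m\log n)$. Widening this class by any unbounded factor is
already the full problem.

\begin{corollary}
Let $1\le g(n)=o(\log n)$. Suppose that, for infinitely many $n$, a
deterministic online algorithm has cost at most $\alpha\cdot\OPT(X)+\gamma$ on
every sequence with $\OPT(X)\ge m\,g(n)$, where $\alpha$ is a constant. Then
$\rho$ is bounded.
\end{corollary}
\begin{proof}
Let $h=\lceil c\,g(n)\rceil$ for a large constant $c$, and reserve the last
$2^h\le n/2$ keys. Given a sequence $X$ on the other keys, form $X'$ by
inserting after each access the next element of the repeated bit reversal
sequence on the reserved keys.

Each full repetition costs $\Omega(h2^h)$ \cite{wilber}. By
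Lemma~\ref{lem:basic}(a) and \eqref{eq:concat}, we get
$\OPT(X')\ge2m\,g(n)$ whenever $m\ge2^h$. By Lemma~\ref{lem:stack}, applied to
a root with two children, $\OPT(X')=O(\OPT(X)+hm)$.

Run the given algorithm on $X'$, restrict its rows to the unreserved keys, and
merge the row of each inserted access into the next row. This is an online
$(O(1),o(\log n))$-algorithm on at least $n/2$ keys, so Theorem~\ref{thm:main}
applies.
\end{proof}

We note two things that these reductions do not preserve. The first is the
identity and running time of the algorithm. A bound of $O(\OPT)+o(m\log n)$ for
Splay trees would yield some dynamically optimal BST, obtained from the game of
Lemma~\ref{lem:game}, but not necessarily Splay trees themselves. The second is
determinism in the presence of advice. We do not know whether
$\rho(n)=O(\tilde\rho(n))$.

\end{document}
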